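\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\,dx}
\newcommand{\ds}{\,ds}
\newcommand{\dt}{\,dt}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{KdV on a tide, without commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurens proved that the Korteweg--de Vries equation is globally well-posed for $H^{-1}(\R)$ perturbations of a smooth step. We give a short proof whose only input from the theory of KdV is the existence of smooth solutions. After a Miura transform, we compare two solutions by applying the theorems of Phragm\'en--Lindel\"of and Liouville to the quotient of their transfer matrices.

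When the step is absent, the argument gives a new proof of the Killip--Vi\c{s}an theorem that KdV is well-posed in $H^{-1}(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
\partial_t u=-u'''+6uu'
\end{equation}
models long waves in shallow water. Here $u$ is real-valued and a prime stands for $\partial_x$. For periodic or decaying data, the optimal Sobolev space for well-posedness is known. The line of work that includes the $H^3$ theorem of Bona and Smith~\cite{BS} ended at $H^{-1}$, which was reached by Kappeler and Topalov~\cite{KT} on the circle and by Killip and Vi\c{s}an~\cite{KV} on the line. For the failure of well-posedness below $H^{-1}(\R)$, see~\cite{Mol}.

A tidal bore is neither periodic nor decaying, since the water has different levels on its two sides. To describe it, fix $c_1,c_2\in\R$ and let
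\[
W(x)=c_1\tanh x+c_2 .
\]
Regular perturbations of $W$ were treated by Iorio, Linares, and Scialom.

\begin{thm}[\cite{ILS}]\label{thm:smooth}
Let $s\geq3$ be an integer. For each $u(0)\in W+H^s(\R)$, equation~\eqref{eq:kdv} has a unique solution $u\in W+C(\R;H^s(\R))$.
\end{thm}

Let $V(t)$ denote the solution with $V(0)=W$. Then $u=V+q$ solves KdV exactly when
\begin{equation}\label{eq:q}
\partial_t q=-q'''+6qq'+6(Vq)' .
\end{equation}
Our purpose is to give a short proof of the following theorem of Laurens~\cite[Th.~1.2]{L1}.

\begin{thm}\label{thm:main}
KdV is globally well-posed for initial data in $W+H^{-1}(\R)$. Precisely, there is a unique jointly continuous map
\[
\Phi:\R\times H^{-1}(\R)\to H^{-1}(\R)
\]
such that, whenever $q_0\in H^3(\R)$, the function $q(t)=\Phi(t,q_0)$ is the solution of~\eqref{eq:q} in $C(\R;H^3(\R))$ with $q(0)=q_0$.
\end{thm}

This is the notion of well-posedness used in~\cite{L1}, and by uniqueness $\Phi$ is the map constructed there. There is no restriction on $c_1$, on $c_2$, or on the size of the data. A version that does not mention $V$ is given in Corollary~\ref{cor:W}.

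We now review earlier work. Below the regularity of Theorem~\ref{thm:smooth}, step-like backgrounds have been studied by dispersive methods in~\cite{Gallo,Pal}, the latter reaching $s>\frac12$. Inverse scattering applies under stronger decay assumptions. See~\cite{EGT} for Schwartz perturbations, and~\cite{GRR} for a class of $H^{-1}_{\mathrm{loc}}$ data that vanish on a right half-line.

The only proof of Theorem~\ref{thm:main} that we know of occupies two papers. In~\cite{L2}, the method of commuting flows from~\cite{KV} is extended to backgrounds whose approximating flows obey certain hypotheses. In~\cite{L1}, these hypotheses are verified for the step. This takes energy estimates up to $H^5$ for the approximating flows, a convergence theorem in $H^{-2}$, and a Littlewood--Paley analysis of the Fourier tails.

We use none of the results of~\cite{KV,L1,L2}. Apart from textbook analysis, we need only Theorem~\ref{thm:smooth}, which is already required to state the problem. The proof has three steps.

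First, a Galilean boost and the Miura map~\cite{Miura} $v\mapsto v'+v^2$ reduce matters to the defocusing modified KdV (mKdV) equation
\begin{equation}\label{eq:mkdv}
\partial_t v=(2v^3-v'')'
\end{equation}
for $L^2$ perturbations of a step. One weighted energy identity gives an $L^2$ bound together with the local smoothing of Kato~\cite{Kato}, and hence weak compactness. This step is an adaptation of the work of Buckmaster and Koch~\cite{BK}, who constructed weak $H^{-1}(\R)$ solutions in this way; see also~\cite{KPST1}.

Second, we show that the weak limit is determined by the initial data. This is the main difficulty, and the new part of the paper. The Lax pair associates to each smooth solution a transfer matrix $\Psi(t,x;z)$ from $(0,0)$ to $(t,x)$, which is entire in $z$. Local smoothing bounds it by $e^{C(1+|z|)^3}$. It also shows that, away from the imaginary axis, $\Psi$ is a product of bounded factors and an exponential that is the same for all solutions. For two sequences of solutions whose data have the same weak limit, this exponential cancels from $\Psi\wt\Psi^{-1}$ in the limit. Liouville's theorem then forces an off-diagonal entry to vanish. At $z=0$ that entry is the hyperbolic sine of a primitive of $v-\wt v$.

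Third, we upgrade weak convergence to strong convergence. A weak limit can only lose $L^2$ norm. By uniqueness, a loss from time $0$ to time $t$ would be a gain from time $t$ back to time $0$, so there is no loss. Consequently we need no estimate of tails, either in space or in frequency.

The second step is modeled on Bennewitz's proof~\cite{Ben} of the Borg--Marchenko theorem. There one transports along a segment in $x$, whereas we transport along a path in spacetime. We also use the well-known fact that the Lax evolution preserves Weyl solutions; compare~\cite{EGT,LY,Sak}. The time reversal in the third step is a standard way to derive conservation laws from uniqueness; compare~\cite[Ch.~3]{Caz}.

The closest uniqueness results are the following. Klaus, Koch, and Liu~\cite{KKL} also pass to an $L^2$ unknown by the Miura map, and prove uniqueness of decaying weak solutions with local smoothing by means of commuting flows. Ouyang~\cite{Ou} builds on their theorem to prove uniqueness of Green solutions in $C_tH^{-1}(\R)$. Chapouto, Killip, and Vi\c{s}an~\cite{CKV} prove uniqueness of bounded solutions using the diagonal Green's function. Weak continuity of the mKdV flow at higher regularity is studied in~\cite{CK}.

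Section~\ref{sec:miura} sets up the Miura map, and Section~\ref{sec:flow} contains the a priori estimate and compactness. The two bounds on the transfer matrix are proved in Section~\ref{sec:transfer} and combined in Section~\ref{sec:weak} to identify weak limits. Strong convergence and Theorem~\ref{thm:main} follow in Section~\ref{sec:wp}.

\section{Miura map}\label{sec:miura}

We first fix notation. We write $\norm{\cdot}$ for the norm of $L^2(\R)$ and $\wto$ for weak convergence in that space. We set $H^\infty=\bigcap_sH^s(\R)$, where $\norm{f}_{H^s}^2=\int(1+\xi^2)^s|\hat f(\xi)|^2\,d\xi$. All data and solutions of KdV and mKdV are real.

For $\re z\neq0$, the inverse of $\partial_x+2z$ is convolution with
\[
K_z(y)=\begin{cases} e^{-2zy}\,\mathbf 1_{y>0} &\text{if }\re z>0,\\ -e^{-2zy}\,\mathbf 1_{y<0} &\text{if }\re z<0,\end{cases}
\]
and we have
\begin{equation}\label{eq:K}
\norm{K_z}_{L^1}=\tfrac12|\re z|^{-1},\qquad \norm{K_z}=\tfrac12|\re z|^{-1/2}.
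\end{equation}

Given $k\geq1$ with $k^2>\norm{W}_{L^\infty}$, define the step
\[
\rho=\sqrt{W+k^2}.
\]
It is a smooth function of $\tanh x\in[-1,1]$, so each of $\rho',\rho'',\dots$ is $O(\sech^2x)$. Throughout, $v$ and $w$ are related by $v=\rho+w$. Thus
\begin{equation}\label{eq:M}
v'+v^2=W+k^2+M(w),\qquad\text{where}\quad M(w):=\rho'+w'+2\rho w+w^2 .
\end{equation}
The map $M:L^2\to H^{-1}$ is continuous, because $L^1\hookrightarrow H^{-1}$. For large $k$ it has a right inverse on any prescribed ball.

\begin{lem}\label{lem:inverse}
Let $B$ be an open ball in $H^{-1}$ centered at $0$. If $k$ is large enough, there is a continuous map $N:B\to L^2$ with $M(N(q))=q$ and $N(B\cap H^\infty)\subset H^\infty$.
\end{lem}

\begin{proof}
Let $A$ be the radius of $B$. The equation $M(w)=q$ can be written as
\begin{equation}\label{eq:fixed}
w=K_k*\big[q-\rho'-2(\rho-k)w-w^2\big].
\end{equation}
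Convolution with $K_k$ has symbol $(i\xi+2k)^{-1}$, so its norm from $H^{-1}$ to $L^2$ is at most $1$. By~\eqref{eq:K}, its norms from $L^2$ to $L^2$ and from $L^1$ to $L^2$ tend to zero as $k\to\infty$. So do $\norm{\rho'}$ and $\norm{\rho-k}_{L^\infty}$. Hence for large $k$ and all $q\in B$, the right side of~\eqref{eq:fixed} is a $\frac12$-contraction of the set $\{\norm w\leq A+1\}$. Its fixed point $N(q)$ obeys $\norm{N(q)-N(\wt q)}\leq2\norm{q-\wt q}_{H^{-1}}$.

If $q\in H^\infty$, the bracket in~\eqref{eq:fixed} lies in $L^1+L^2$, so $w\in L^\infty$. The bracket then lies in $L^2$, so $w\in H^1$. As $H^s$ is an algebra for $s\geq1$, induction gives $w\in H^\infty$.
\end{proof}

From now until the proof of Theorem~\ref{thm:main}, we fix any $k\geq1$ with $k^2>\norm{W}_{L^\infty}$ and allow all constants to depend on $\rho$. By a \emph{smooth solution} we mean a function $w\in C^\infty(\R;H^\infty)$ such that $v=\rho+w$ solves~\eqref{eq:mkdv}. Smooth solutions can be obtained from those of KdV by solving a linear equation, as in~\cite{KPST2}.

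\begin{lem}\label{lem:lift}
For each $w_0\in H^\infty$ there is a smooth solution $w$ with $w(0)=w_0$ such that $v'+v^2$ solves KdV.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:smooth} for every $s$, with $c_2+k^2$ in place of $c_2$. This gives a solution $u\in\rho^2+C^\infty(\R;H^\infty)$ of KdV with $u(0)=\rho^2+M(w_0)$. Let $v$ solve the transport equation
\[
\partial_tv=(2uv-u')',\qquad v(0)=\rho+w_0 .
\]
In terms of $w$, this is a linear equation with forcing $(2u\rho-u')'\in C^\infty(\R;H^\infty)$. Its coefficients and all their derivatives are bounded on bounded time intervals. Hence $w\in C^\infty(\R;H^\infty)$. Differentiating, we find
\[
\partial_t(v'+v^2)=2u(v'+v^2)'+4u'(v'+v^2)-u''' .
\]
So $r=v'+v^2-u$ satisfies $\partial_tr=2ur'+4u'r$ and $r(0)=0$, and therefore vanishes. Finally, $u=v'+v^2$ gives $2uv-u'=2v^3-v''$, so $v$ solves~\eqref{eq:mkdv}.
\end{proof}

\section{Tidal mKdV flow}\label{sec:flow}

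In terms of $w$, equation~\eqref{eq:mkdv} reads
\[
\partial_tw=-w'''+(2w^3+6\rho w^2+6\rho^2w)'+f,\qquad f:=(2\rho^3-\rho'')'=O(\sech^2x).
\]
Let $p(x)$ be smooth and bounded together with its derivatives. Multiplying by $2pw$ and integrating by parts, we see that smooth solutions obey
\begin{multline}\label{eq:weighted}
\ddt\int pw^2\dx+3\int p'\big[(w')^2+w^4\big]\dx\\
=\int\Big\{(4p\rho'-8p'\rho)w^3+(p'''+12p\rho\rho'-6p'\rho^2)w^2+2pfw\Big\}\dx .
\end{multline}
The choice $p=1$ gives
\begin{equation}\label{eq:energy}
\norm{w(t)}^2=\norm{w(0)}^2+\int_0^tF(w(s))\ds ,
\end{equation}
where
\[
F(w):=\int\big\{4\rho'w^3+12\rho\rho'w^2+2fw\big\}\dx .
\]
Note that the coefficients in $F$ are $O(\sech^2x)$. A monotone weight gives our only a priori estimate; compare~\cite[\S3]{BK}.

\begin{prop}\label{prop:apriori}
Given $A,T>0$ there is a constant $C$ such that every smooth solution with $\norm{w(0)}\leq A$ satisfies
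\begin{equation}\label{eq:apriori}
\sup_{|t|\leq T}\norm{w(t)}^2+\int_{-T}^T\int\big[(w')^2+w^4\big]\sech^2x\dx\dt\leq C .
\end{equation}
\end{prop}

\begin{proof}
Take $p=2+\tanh x$, so that $1\leq p\leq3$ and $p'=\sech^2x$. Every coefficient on the right of~\eqref{eq:weighted} is $O(\sech^2x)$. By Young's inequality, the right side is therefore at most $\int w^4\sech^2x\dx+O(1)$ in absolute value. The quartic term is absorbed on the left, and integration in time gives the claim for $t\geq0$. For $t\leq0$, use $p=2-\tanh x$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $w_n$ be smooth solutions with $w_n(0)$ bounded in $L^2$. After passing to a subsequence, there is a function $w:\R\to L^2$ such that whenever $t_n\to t$,
\begin{equation}\label{eq:compact}
w_n(t_n)\wto w(t)\qquad\text{and}\qquad\int_0^{t_n}F(w_n(s))\ds\to\int_0^tF(w(s))\ds .
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(\R)$, the derivative
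\[
\ddt\int w_n\phi\dx=\int\big(v_n\phi'''-2v_n^3\phi'\big)\dx
\]
is bounded in $L^{4/3}([-T,T])$ for each $T$, by~\eqref{eq:apriori}. The Arzel\`a--Ascoli theorem, a diagonal argument, and the $L^2$ bound now give the first assertion.

Next, divide a bounded interval $J$ into subintervals of length $\epsilon$, and let $\Pi$ be the operator that averages over each of them. Poincar\'e's inequality gives
\[
\norm{g}_{L^2(J)}^2\leq\epsilon^2\norm{g'}_{L^2(J)}^2+\norm{\Pi g}_{L^2(J)}^2 .
\]
Take $g=w_n(t)-w_m(t)$ and integrate over $|t|\leq T$. The first term on the right contributes $O(\epsilon^2)$ by~\eqref{eq:apriori}. As $\Pi$ has finite rank, the second tends to zero as $n,m\to\infty$ by dominated convergence. Thus $w_n\to w$ in $L^2_{\mathrm{loc}}(\R^2)$.

With respect to the finite measure $\sech^2x\dx\dt$ on $[-T,T]\times\R$, the sequence $w_n$ therefore converges in measure, and it is bounded in $L^4$ by~\eqref{eq:apriori}. Hence it converges in $L^3$. It follows that $F(w_n)\to F(w)$ in $L^1([-T,T])$, which gives the second assertion.
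\end{proof}

\section{Transfer matrix}\label{sec:transfer}

We use the standard Lax pair for mKdV~\cite{AKNS}. Write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For a smooth solution and $z\in\C$, let
\[
U=z\sigma_3+v\sigma_1,\qquad P=a\sigma_3+b\sigma_1+c\sigma_3\sigma_1,
\]
where
\[
a=2zv^2-4z^3,\qquad b=2v^3-v''-4z^2v,\qquad c=-2zv' .
\]
Then
\[
\partial_tU-P'+[U,P]=-(a'+2vc)\sigma_3+(\partial_tv-b'+2zc)\sigma_1+(2zb-2va-c')\sigma_3\sigma_1 .
\]
The first and third coefficients vanish identically, and the second vanishes by~\eqref{eq:mkdv}. Consequently the system
\begin{equation}\label{eq:lax}
\Psi'=U\Psi,\qquad\partial_t\Psi=P\Psi,\qquad\Psi(0,0;z)=I
\end{equation}
is compatible. Its solution $\Psi(t,x;z)$ is the \emph{transfer matrix}. It is entire in $z$, and $\det\Psi=1$ because $U$ and $P$ are traceless. Conjugating $U$ and $P$ by $\sigma_1$ changes $z$ to $-z$, and so
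\begin{equation}\label{eq:sym}
\Psi(t,x;z)=\sigma_1\Psi(t,x;-z)\sigma_1 .
\end{equation}

At $z=0$ the system can be solved explicitly. By~\eqref{eq:mkdv} there is a real function $h$ with
\begin{equation}\label{eq:h}
h'=v,\qquad\partial_th=2v^3-v'',\qquad h(0,0)=0,
\end{equation}
and then
\begin{equation}\label{eq:zero}
\Psi(t,x;0)=e^{h(t,x)\sigma_1}.
\end{equation}

For the rest of this section, fix $A,T>0$, let $Q=[-T,T]^2$, and consider smooth solutions with $\norm{w(0)}\leq A$. Implicit constants depend only on $A$, $T$, and $\rho$. Proposition~\ref{prop:apriori} gives
\begin{equation}\label{eq:bounds}
\sup_{|t|\leq T}\norm{w(t)}+\norm{v'}_{L^2(Q)}+\norm{v^2}_{L^2(Q)}\lesssim1 .
\end{equation}

The following observation lets us discard total derivatives.

\begin{lem}\label{lem:average}
Let $\theta,f_1,f_2$ be smooth functions on $Q$ with $\theta(0,0)=0$ and $\partial_t\theta=f_1'+f_2$. Then
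\[
\norm{\theta}_{L^\infty(Q)}\lesssim\sup_{|t|\leq T}\norm{\theta'(t)}_{L^1([-T,T])}+\norm{f_1}_{L^1(Q)}+\norm{f_2}_{L^1(Q)} .
\]
\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty((-T,T))$ with $\phi\geq0$ and $\int\phi=1$, and let $m(t)=\int\theta\phi\dx$. Then $|\theta(t,x)-m(t)|\leq\norm{\theta'(t)}_{L^1([-T,T])}$ on $Q$, which in particular bounds $m(0)$. It remains to integrate $\ddt m=\int(f_2\phi-f_1\phi')\dx$.
\end{proof}

Our first bound on $\Psi$ is crude, but it holds for every $z$.

\begin{prop}[Growth]\label{prop:growth}
There is a constant $C=C(A,T)$ such that
\[
|\Psi(t,x;z)|\leq e^{C(1+|z|)^3}\qquad\text{for all }(t,x)\in Q\text{ and }z\in\C .
\]
\end{prop}

\begin{proof}
By~\eqref{eq:h}, \eqref{eq:bounds}, and Lemma~\ref{lem:average}, we have $|h|\lesssim1$ on $Q$. By~\eqref{eq:bounds} and Fubini's theorem, there is a point $x_0\in[-T,T]$ with
\[
\int_{-T}^T\big(v^2+|v'|\big)(t,x_0)\dt\lesssim1 .
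\]
We integrate~\eqref{eq:lax} along the path $(0,0)\to(0,x_0)\to(t,x_0)\to(t,x)$. On the first and last segments, $\int|U|\dx\lesssim1+|z|$. On the middle segment we remove the term $v''$ by setting $Y=e^{-h\sigma_1}\Psi$. Since $P|_{z=0}=(\partial_th)\sigma_1$, we get
\[
\partial_tY=e^{-h\sigma_1}\big(P-P|_{z=0}\big)e^{h\sigma_1}Y ,
\qquad
\big|P-P|_{z=0}\big|\lesssim(1+|z|)^3\big(1+v^2+|v'|\big).
\]
Gr\"onwall's inequality on the three segments proves the claim.
\end{proof}

Away from the imaginary axis we can be much more precise.

\begin{prop}[Factorization]\label{prop:factor}
There is $R=R(A,T)$ such that for $(t,x)\in Q$ and $z$ in
\[
\Sigma:=\big\{z\in\C:\ |z|\geq R,\ |\re z|\geq\tfrac13|z|\big\}
\]
we have
\begin{equation}\label{eq:factor}
\Psi(t,x;z)=\Gamma(t,x;z)\,D(t,x;z)\,e^{(zx-4z^3t)\sigma_3}\,\Gamma(0,0;z)^{-1},
\end{equation}
where the matrices $\Gamma$ and $D$ have the following properties:
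\begin{enumerate}[label=(\roman*)]
\item $|\Gamma-I|+|\Gamma^{-1}-I|\lesssim|z|^{-1/2}$.
\item $D$ is diagonal and $|D|+|D^{-1}|\lesssim1$.
\item If $w_n$ are smooth solutions with $\norm{w_n(0)}\leq A$ and $w_n(0)\wto w_0$, then $\Gamma_n(0,0;z)$ converges to a limit that depends only on $w_0$ and $z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The Riccati equation.} Fix $|t|\leq T$ and $z\in\Sigma$. By~\eqref{eq:K} and~\eqref{eq:bounds},
\[
\big\lVert\,|K_z|*|v|\,\big\rVert_{L^\infty}\leq\norm{K_z}_{L^1}\norm{\rho}_{L^\infty}+\norm{K_z}\norm{w}\lesssim|z|^{-1/2}.
\]
Choose $R>3\norm{\rho}_{L^\infty}$ so large that this is at most $\frac14$. The contraction principle shows that
\begin{equation}\label{eq:gamma}
\gamma=K_z*\big[v(1-\gamma^2)\big]
\end{equation}
has a unique solution in the closed unit ball of $C_b(\R;\C)$. It satisfies
\begin{equation}\label{eq:riccati}
\gamma'+2z\gamma=v(1-\gamma^2),\qquad|\gamma|\leq\tfrac12,\qquad|\gamma|\lesssim|z|^{-1/2}.
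\end{equation}
The norm $\norm{v}_{L^2(J)}$ is bounded uniformly over all intervals $J$ of length $2T$. Applying Minkowski's inequality to~\eqref{eq:gamma}, and then using~\eqref{eq:riccati}, we obtain
\begin{equation}\label{eq:gamma bounds}
\norm{z\gamma}_{L^2(J)}+\norm{\gamma'}_{L^2(J)}\lesssim1
\end{equation}
for all such $J$. Define
\[
\Gamma(t,x;z)=\begin{pmatrix}1&\gamma(t,x;-z)\\ \gamma(t,x;z)&1\end{pmatrix}.
\]
Property (i) follows from~\eqref{eq:riccati}.

For (iii), the functions $\gamma_n(0,\cdot\,;z)$ are equicontinuous by~\eqref{eq:gamma bounds}. Suppose that a subsequence converges locally uniformly to $\gamma$. For each $x$, dominated convergence gives
\[
K_z(x-\cdot)(1-\gamma_n^2)\to K_z(x-\cdot)(1-\gamma^2)\qquad\text{in }L^1\cap L^2 .
\]
So we may pass to the limit in~\eqref{eq:gamma}, and $\gamma$ solves that equation with $v=\rho+w_0$. As $\norm{w_0}\leq A$, this solution is unique. This proves (iii).

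\smallskip
\emph{Step 2: Evolution in time.} By~\eqref{eq:riccati}, the vector
\[
y(t,x)=\exp\Big(zx+\int_0^xv\gamma\Big)\binom{1}{\gamma(t,x)}
\]
solves $y'=Uy$. It tends to zero as $x\re z\to-\infty$, because $|\re z|>\norm{\rho}_{L^\infty}$ and
\[
\Big|\int_0^xv\gamma\Big|\leq\norm{\rho}_{L^\infty}|x|+\norm{w}\,|x|^{1/2}.
\]
Now let $\psi(t,x)=\Psi(t,x;z)\,y(0,0)$, so that $\psi(0,x)=y(0,x)$. The matrix $P$ is bounded on $[-T,T]\times\R$; this bound depends on $z$ and on the solution, but we use it only qualitatively. Since $\partial_t\psi=P\psi$, it follows that $\psi(t,x)$ also tends to zero as $x\re z\to-\infty$. The determinant of $\psi$ and $y$ is independent of $x$, so it vanishes. Thus $\psi(t,\cdot)$ is a nonzero multiple of $y(t,\cdot)$, and we may write
\begin{equation}\label{eq:column}
\Psi(t,x;z)\binom{1}{\gamma(0,0;z)}=e^{zx-4z^3t+\theta(t,x;z)}\binom{1}{\gamma(t,x;z)}
\end{equation}
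with $\theta$ and $\gamma$ smooth in $(t,x)$ and $\theta(0,0;z)=0$. By~\eqref{eq:sym}, the identities~\eqref{eq:column} for $z$ and $-z$ give the two columns of $\Psi(t,x;z)\Gamma(0,0;z)$. This yields~\eqref{eq:factor} with
\[
D=\operatorname{diag}\big(e^{\theta(t,x;z)},\,e^{\theta(t,x;-z)}\big).
\]

\smallskip
\emph{Step 3: The phase is bounded.} The first rows of~\eqref{eq:lax} give $\theta'=v\gamma$ and
\[
\partial_t\theta=4z^3+a+(b+c)\gamma=2zv(v-2z\gamma)-2zv'\gamma+(2v^3-v'')\gamma .
\]
By~\eqref{eq:riccati} we have $v-2z\gamma=\gamma'+v\gamma^2$, and therefore
\[
\partial_t\theta=\big(2zv\gamma-v'\gamma\big)'+\big(v'\gamma'-4zv'\gamma+2zv^2\gamma^2+2v^3\gamma\big).
\]
The functions $v$, $v'$, $v^2$, $z\gamma$, and $\gamma'$ are bounded in $L^2(Q)$ by~\eqref{eq:bounds} and~\eqref{eq:gamma bounds}, and $|\gamma|\leq\frac12$. By Cauchy--Schwarz, both expressions in parentheses are bounded in $L^1(Q)$. Also $|\theta'|\leq|v|$. Lemma~\ref{lem:average} now gives $|\theta|\lesssim1$ on $Q$, which proves (ii).
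\end{proof}

\section{Weak convergence}\label{sec:weak}

Recall the Phragm\'en--Lindel\"of theorem~\cite[\S5.61]{Tit}: if an entire function is $O(e^{C|z|^\beta})$ and is bounded on the two edges of a sector of opening less than $\pi/\beta$, then it is bounded in that sector.

\begin{prop}\label{prop:unique}
Let $w_n$ and $\wt w_n$ be smooth solutions such that $w_n(0)$ and $\wt w_n(0)$ converge weakly in $L^2$ to the same limit. Then $w_n(t)-\wt w_n(t)\wto0$ for every $t\in\R$.
\end{prop}

\begin{proof}
Fix $(t,x)\in\R^2$. Choose $A$ to bound both sequences of data in $L^2$, and choose $T$ so that $(t,x)\in Q$. Consider the entire functions
\[
E_n(z)=\big[\Psi_n(t,x;z)\,\wt\Psi_n(t,x;z)^{-1}\big]_{12}.
\]
As $\det\wt\Psi_n=1$, Proposition~\ref{prop:growth} gives $|E_n(z)|\lesssim e^{2C(1+|z|)^3}$. By Montel's theorem, the $E_n$ form a normal family. Let $E$ be any subsequential limit; it is entire and obeys the same bound.

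Fix $z\in\Sigma$. By Proposition~\ref{prop:factor}, we have $\Gamma_n(0,0;z)^{-1}\wt\Gamma_n(0,0;z)\to I$, and all the factors in~\eqref{eq:factor} and their inverses are bounded in $n$. Hence the exponentials cancel in the limit:
\[
\Psi_n\wt\Psi_n^{-1}-\Gamma_nD_n\wt D_n^{-1}\wt\Gamma_n^{-1}\to0\qquad\text{as }n\to\infty .
\]
The matrix $D_n\wt D_n^{-1}$ is diagonal and bounded, while $\Gamma_n$ and $\wt\Gamma_n^{-1}$ are $I+O(|z|^{-1/2})$. These bounds are uniform in $n$ and $z$, and so
\begin{equation}\label{eq:decay}
|E(z)|\lesssim|z|^{-1/2}\qquad\text{for }z\in\Sigma .
\end{equation}

In particular, $E$ is bounded on $\{|\re z|\geq\frac13|z|\}$. The rest of the plane consists of two sectors of opening $2\arcsin\frac13<\frac\pi3$, in which $E$ is bounded by the Phragm\'en--Lindel\"of theorem. By Liouville's theorem $E$ is constant, and by~\eqref{eq:decay} it is zero.

Since every subsequential limit vanishes, $E_n(0)\to0$. But by~\eqref{eq:zero},
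\[
E_n(0)=\sinh\big(h_n(t,x)-\wt h_n(t,x)\big).
\]
Thus $h_n-\wt h_n\to0$ at every point of $\R^2$. As $(h_n-\wt h_n)'=w_n-\wt w_n$, the integral of $w_n(t)-\wt w_n(t)$ over any bounded interval tends to zero. This sequence is bounded in $L^2$ by Proposition~\ref{prop:apriori}, so it converges weakly to zero.
\end{proof}

We can now define the flow on $L^2$.

\begin{cor}\label{cor:flow}
There are maps $S(t):L^2\to L^2$ with $S(t+s)=S(t)S(s)$ and the following property. If $w_n$ are smooth solutions with $w_n(0)\wto w_0$, and $t_n\to t$, then~\eqref{eq:compact} holds with $w(s)=S(s)w_0$. In particular, $w(t)=S(t)w(0)$ for every smooth solution $w$.
\end{cor}

\begin{proof}
Let $w_0\in L^2$. Lemmas~\ref{lem:lift} and~\ref{lem:compact} provide smooth solutions whose data converge to $w_0$ and which converge weakly at every time $t$. Call the limit $S(t)w_0$. By Proposition~\ref{prop:unique}, any sequence of smooth solutions with $w_n(0)\wto w_0$ has these same weak limits. So the function $w$ in Lemma~\ref{lem:compact} is $S(\cdot)w_0$ for every subsequence, and~\eqref{eq:compact} holds along the full sequence.

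The translates $w_n(s+\cdot)$ are smooth solutions whose data converge weakly to $S(s)w_0$, which gives the group law. For the last assertion, take a constant sequence.
\end{proof}

\section{Well-posedness}\label{sec:wp}

We first prove well-posedness for mKdV in $\rho+L^2$, and then return to KdV.

\begin{prop}\label{prop:mkdv}
The map $(t,w_0)\mapsto S(t)w_0$ is continuous from $\R\times L^2$ to $L^2$.
\end{prop}

\begin{proof}
Let $t_n\to t$, and let $w_n$ be smooth solutions with $w_n(0)\to w_0$ strongly in $L^2$. By Corollary~\ref{cor:flow} and~\eqref{eq:energy}, we have $w_n(t_n)\wto S(t)w_0$ and
\begin{equation}\label{eq:norms}
\norm{w_n(t_n)}^2\to\norm{w_0}^2+\int_0^tF(S(s)w_0)\ds .
\end{equation}
The norm is weakly lower semicontinuous, so
\begin{equation}\label{eq:ineq}
\norm{S(t)w_0}^2\leq\norm{w_0}^2+\int_0^tF(S(s)w_0)\ds
\end{equation}
for all $w_0\in L^2$ and $t\in\R$. Apply this with $(S(t)w_0,-t)$ in place of $(w_0,t)$. By the group law, the result is
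\[
\norm{w_0}^2\leq\norm{S(t)w_0}^2-\int_0^tF(S(s)w_0)\ds .
\]
Hence~\eqref{eq:ineq} is an equality, and~\eqref{eq:norms} says that $\norm{w_n(t_n)}\to\norm{S(t)w_0}$. Therefore $w_n(t_n)\to S(t)w_0$ strongly.

Now let $(t_n,g_n)\to(t,w_0)$ in $\R\times L^2$. By what we just proved, there are $\wt g_n\in H^\infty$ with $\norm{\wt g_n-g_n}+\norm{S(t_n)\wt g_n-S(t_n)g_n}\leq\frac1n$, and $S(t_n)\wt g_n\to S(t)w_0$. Thus $S(t_n)g_n\to S(t)w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be an open ball in $H^{-1}$ centered at $0$. Choose $k$ and $N$ as in Lemma~\ref{lem:inverse}, and let $S$ be the flow for this $k$. For $q_0\in B$, define
\[
\Phi(t,q_0)=\big[M\big(S(t)N(q_0)\big)-M\big(S(t)N(0)\big)\big](\,\cdot-6k^2t).
\]
The maps $N$, $S$, and $M$ are continuous, and translations act jointly continuously on $H^{-1}$. So $\Phi:\R\times B\to H^{-1}$ is continuous.

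Suppose that $q_0\in B\cap H^\infty$. Then $w(t)=S(t)N(q_0)$ is the smooth solution from Lemma~\ref{lem:lift}. By~\eqref{eq:M}, the function $W+k^2+M(w(t))$ solves KdV with data $W+k^2+q_0$. By Galilean invariance,
\[
u(t,x)=\big[W+M(w(t))\big](x-6k^2t)
\]
solves KdV with data $W+q_0$. It lies in $W+C(\R;H^\infty)$, so it is the solution from Theorem~\ref{thm:smooth}. For $q_0=0$ it is $V$. Subtracting, we obtain
\begin{equation}\label{eq:agree}
\Phi(t,q_0)=u(t)-V(t).
\end{equation}

Next suppose that $q_0\in B\cap H^3$, and let $u$ be the solution from Theorem~\ref{thm:smooth} with data $W+q_0$. Take $q_n\in B\cap H^\infty$ converging to $q_0$ in $L^2$, and let $u_n$ be the corresponding solutions. Integration by parts gives
\[
\ddt\norm{u_n-u}^2=6\int u'\,(u_n-u)^2\dx ,
\]
so $u_n(t)-u(t)\to0$ in $L^2$ by Gr\"onwall's inequality. Hence~\eqref{eq:agree} holds for $q_0$ as well. That is, $\Phi(\cdot,q_0)$ is the solution of~\eqref{eq:q} in $C(\R;H^3)$ with data $q_0$.

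Since $H^3$ is dense in $H^{-1}$, a continuous map satisfying~\eqref{eq:agree} for $H^3$ data is unique. In particular, the maps built on different balls agree where both are defined, and together they define $\Phi$ on $\R\times H^{-1}$.
\end{proof}

We close with the form of the theorem in which $W$, rather than $V(t)$, serves as the background; compare the final corollary of~\cite{L1}.

\begin{cor}\label{cor:W}
Let $u_n$ be the solutions from Theorem~\ref{thm:smooth} with data $W+q_n$, where $q_n\in H^3$ and $q_n\to q_0$ in $H^{-1}$. Then $u(t)=V(t)+\Phi(t,q_0)$ belongs to $W+C(\R;H^{-1})$, and $u_n(t)-u(t)\to0$ in $H^{-1}$ uniformly for $t$ in any bounded set.
\end{cor}

\begin{proof}
We have $V-W\in C(\R;H^3)$, and $\Phi$ is uniformly continuous on the compact set $[-T,T]\times\{q_0,q_1,q_2,\dots\}$ for each $T>0$.
\end{proof}

\end{document}
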